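\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\def\CC{{\mathcal C}}
\def\OO{{\mathcal O}}
\def\cl{\mathrm{cl}}
\def\W{{\mathfrak W}}
\def\rr{{\mathfrak r}}
\def\RR{{\mathfrak R}}
\def\a{{\mathfrak a}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Zarhin's theorem on division by $2$]{A short proof of Zarhin's theorem on division by $2$ in hyperelliptic jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Fix an algebraically closed field $K$ in which $2\ne 0$, an integer $g\ge 1$, and pairwise distinct elements $\alpha_1,\dots,\alpha_{2g+1}$ of $K$. The equation
$$y^2=f(x),\qquad f(x)=\prod_{i=1}^{2g+1}(x-\alpha_i),$$
defines a smooth affine curve. Adding one point $\infty$ turns it into a smooth projective curve $\CC$ of genus $g$. Denote its jacobian by $J$, so that $J(K)$ is the group of classes $\cl(D)$ of degree zero divisors $D$ on $\CC$. A point $Q\in\CC(K)$ will be regarded as the element $\cl((Q)-(\infty))$ of $J(K)$. If $Q=(c,d)$, then the divisor of $x-c$ shows that $-Q=(c,-d)$.

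Call a pair $(U,V)$ of polynomials in $K[x]$ a {\sl Mumford pair} if $U$ is monic, $\deg V<\deg U\le g$, and $U$ divides $f-V^2$. Writing $U=\prod_{j=1}^m(x-c_j)$, one attaches to such a pair the divisor
$$\sum_{j=1}^m(Q_j)-m(\infty),\qquad Q_j=(c_j,V(c_j))\in\CC(K).$$
The divisors so obtained are known as {\sl reduced} divisors. It is a standard fact that
$$(U,V)\mapsto Q_1+\dots+Q_m$$
is a bijection from the set of Mumford pairs onto $J(K)$; see \cite[Ch. IIIa]{Mumford} or \cite[Sect. 13.2, Th. 13.7]{Wash}. The pair corresponding to $\a\in J(K)$ is the {\sl Mumford representation} of $\a$. This fact is needed to state the theorem below, and it is the only result about $J$ that we quote.

Let $P=(a,b)$ be a point of $\CC(K)$. Yu.~Zarhin \cite[Th. 3.2]{Z16} proved that the solutions $\a\in J(K)$ of $2\a=P$ correspond bijectively to the choices of square roots $\sqrt{a-\alpha_i}$ with product $-b$. He also expressed their Mumford representations through symmetric functions of these roots. Our purpose is to give a simpler proof of the whole of this theorem.

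The proof in \cite{Z16,Z19} starts from an unknown half of $P$. It classifies the principal divisors with a single pole, of order at most $2g+1$, at $\infty$. From this it deduces the degree of the reduced divisor of the half and restrictions on its support, then extracts the square roots, and finally solves for the Mumford representation. We show that an unknown half need not be examined at all. Three substitutions in one polynomial identity show that the formulas produce halves of $P$ and that these halves are distinct. There are $2^{2g}$ of them, so none is missing. The argument is the same whether or not $b=0$, and whether or not the divisors involved have repeated points.

Section \ref{divisors} proves two classical lemmas. Section \ref{division} contains the statement and proof of the theorem (Theorem \ref{main}). Section \ref{signs} is a complement: the same tools give in a few lines the main result of \cite{Z20}, which describes the effect of changing the signs of the square roots.

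Apart from \cite{Z16,Z19}, the closest earlier works are those of V.~Arul \cite{Arul} on superelliptic curves and of R.~Ohashi \cite{Ohashi} on the case $b=0$. Both pass from roots to divisors, as we do, and our identity \eqref{norm} occurs in both. Remark \ref{credit} gives a detailed comparison. Elliptic curves were treated by B.~Bekker and Zarhin \cite{BZ}, and M.~Stoll \cite[Sect. 5]{Stoll} gave an algorithm for halving arbitrary points of $J$.

\section{Divisors and points of order $2$}
\label{divisors}

The first lemma extends the rule that three collinear points of an elliptic curve add up to zero (compare \cite[Prop. 13.2]{Wash}).

\begin{lem}
\label{chord}
Let $v\in K[x]$ and suppose that $f-v^2=\prod_{k=1}^{2g+1}(x-x_k)$, where the $x_k\in K$ need not be distinct. Then the $2g+1$ points $(x_k,v(x_k))\in\CC(K)$ add up to $0$ in $J(K)$.
\end{lem}

\begin{proof}
The function $y-v(x)$ belongs to the coordinate ring $\OO=K[x,y]/(y^2-f)$ of $\CC\setminus\{\infty\}$, and
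$$\OO/(y-v)=K[x]/(f-v^2).$$
Hence its zeros are the points $(c,v(c))$ with $c$ a root of $f-v^2$. The order of such a zero is the $K$-dimension of the localization of this quotient at $x=c$, which is the multiplicity of the root $c$. So the divisor of $y-v(x)$ is the sum of the listed points minus $(2g+1)(\infty)$.
\end{proof}

The second lemma is the usual count of points of order dividing $2$ (compare \cite[Ch. IIIa, Sect. 2]{Mumford}).

\begin{lem}
\label{count}
A point of $J(K)$ has at most $2^{2g}$ halves in $J(K)$.
\end{lem}

\begin{proof}
Two halves differ by a point $\a$ with $\a=-\a$. If $(U,V)$ represents $\a$, then $(U,-V)$ represents $-\a$, so $\a=-\a$ means that $V=0$. Such points therefore correspond to the monic divisors $U$ of $f$ with $\deg U\le g$. Their number is $\sum_{m=0}^g\binom{2g+1}{m}=2^{2g}$.
\end{proof}

\section{Division by $2$}
\label{division}

Given $P=(a,b)\in\CC(K)$, put
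$$M_P=\{\a\in J(K)\mid 2\a=P\},$$
$$\RR_P=\Big\{\rr=(r_1,\dots,r_{2g+1})\in K^{2g+1}\ \Big|\ r_i^2=a-\alpha_i\ \text{ for all } i,\ \ \prod_{i=1}^{2g+1}r_i=-b\Big\}.$$
The set $\RR_P$ has $2^{2g}$ elements. Indeed, pick $2g$ indices $i$ with $\alpha_i\ne a$. For each of them there are two choices of $r_i$, both nonzero. The product condition then determines the remaining coordinate, which has the required square because $b^2=f(a)$.

For $\rr\in\RR_P$ let $s_k=s_k(\rr)$ be the $k$th elementary symmetric function of its coordinates, with $s_0=1$. Define
$$u(x)=\sum_{j=0}^g s_{2j}\,(a-x)^{g-j},\qquad v(x)=\sum_{j=0}^g s_{2j+1}\,(a-x)^{g-j}.$$
Separating odd and even powers of $t$ in Vi\`ete's formula gives
\begin{equation}
\label{split}
\prod_{i=1}^{2g+1}(t-r_i)=t\,u(a-t^2)-v(a-t^2).
\end{equation}
Substitute $-t$ for $t$ and multiply the result by \eqref{split}. The left side becomes $\prod_i(r_i^2-t^2)=f(a-t^2)$, and the right side becomes $v(a-t^2)^2-t^2u(a-t^2)^2$. In terms of $x=a-t^2$, this says that
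\begin{equation}
\label{norm}
f(x)-v(x)^2=(x-a)\,u(x)^2.
\end{equation}
Substituting $t=0$ and $t=r_i$ in \eqref{split} gives
\begin{equation}
\label{values}
v(a)=-b,\qquad v(\alpha_i)=r_i\,u(\alpha_i).
\end{equation}
The theorem can now be read off from \eqref{norm} and \eqref{values}.

\begin{thm}[Zarhin]
\label{main}
Let $P=(a,b)\in\CC(K)$. For $\rr\in\RR_P$ put
\begin{align*}
U_{\rr}(x)&=(-1)^g\Big[(a-x)^g+\sum_{j=1}^g s_{2j}\,(a-x)^{g-j}\Big],\\
V_{\rr}(x)&=\sum_{j=1}^g s_{2j-1}\,(a-x)^{g-j+1}-b-s_1\Big[(a-x)^g+\sum_{j=1}^g s_{2j}\,(a-x)^{g-j}\Big].
\end{align*}
\begin{itemize}
\item[(i)]
The pair $(U_{\rr},V_{\rr})$ is the Mumford representation of a point $\a_{\rr}\in M_P$. Thus, if $c_1,\dots,c_g$ are the roots of $U_{\rr}$ counted with multiplicity, then $\a_{\rr}$ is the class of the reduced divisor
$$\sum_{j=1}^g(Q_j)-g(\infty),\qquad Q_j=(c_j,V_{\rr}(c_j))\in\CC(K).$$
\item[(ii)]
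The polynomials $U_{\rr}$ and $f$ have no common root, and
$$r_i=s_1(\rr)+(-1)^g\,\frac{V_{\rr}(\alpha_i)}{U_{\rr}(\alpha_i)}\qquad(1\le i\le 2g+1).$$
\item[(iii)]
The map $\rr\mapsto\a_{\rr}$ is a bijection from $\RR_P$ onto $M_P$. In particular, $M_P$ has $2^{2g}$ elements.
\end{itemize}
\end{thm}

\begin{proof}
Since $s_{2g+1}=-b$, we have
$$U_{\rr}=(-1)^gu,\qquad V_{\rr}=v-s_1u.$$

(i) The polynomial $U_{\rr}$ is monic of degree $g$, and the terms of degree $g$ in $V_{\rr}$ cancel. As $V_{\rr}\equiv v \pmod{U_{\rr}}$, identity \eqref{norm} shows that $U_{\rr}$ divides $f-V_{\rr}^2$. So $(U_{\rr},V_{\rr})$ is a Mumford pair. It represents $\a_{\rr}=\sum_j Q_j$, where $Q_j=(c_j,v(c_j))$. By \eqref{norm}, the roots of $f-v^2$ are $a,c_1,c_1,\dots,c_g,c_g$. Lemma \ref{chord} and \eqref{values} now give
$$2\a_{\rr}=-(a,v(a))=-(a,-b)=P.$$

(ii) If $u(\alpha_i)=0$, then $v(\alpha_i)=0$ by \eqref{values}, and \eqref{norm} makes $\alpha_i$ a multiple root of $f$, which it is not. Hence $u(\alpha_i)\ne0$, and \eqref{values} gives $r_i=v(\alpha_i)/u(\alpha_i)$. This is the stated formula.

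(iii) Suppose that $\a_{\rr}=\a_{\rr'}$. Then $\rr$ and $\rr'$ give the same Mumford pair, so by (ii) the difference $\delta=r_i'-r_i$ does not depend on $i$. From $(r_i')^2=r_i^2$ we get $\delta(2r_i+\delta)=0$ for all $i$. The $r_i$ are distinct, because their squares are, and therefore $\delta=0$. Thus the map is injective. Since $\RR_P$ has $2^{2g}$ elements, it is surjective by Lemma \ref{count}.
\end{proof}

\begin{ex}
Take $K=\mathbb{C}$, $f(x)=\prod_{i=1}^5(x+i^2)$, $P=(0,-120)$ and $\rr=(1,2,3,4,5)$. Identity \eqref{norm} reads
$$f(x)-(15x^2-225x+120)^2=x\,(x^2-85x+274)^2.$$
The corresponding half of $P$ is represented by $(x^2-85x+274,\ 1050x-3990)$.
\end{ex}

\begin{rem}
\label{credit}
The individual computations above have precedents. The simplification lies in the steps that are no longer needed.
\begin{itemize}
\item[(i)]
Relations \eqref{split}--\eqref{values} and the comparison of two sets of size $2^{2g}$ come from \cite[Sect. 3]{Z16}. There \eqref{split} is the outcome of the analysis of an arbitrary half, which rests on the Key Lemma and its corollary in \cite[Sect. 2]{Z16}. Here it is just Vi\`ete's formula, and the lemma, the corollary and that analysis all drop out. That $U_{\rr}$ and $V_{\rr}$ determine $s_1(\rr)$ is recorded in \cite[Cor. 3.4]{Z19} as a consequence of the theorem. We use it to prove the theorem.
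\item[(ii)]
Arul \cite[Sect. 2]{Arul} divides by $1-\zeta$ on the curves $y^n=f(x)$. He works with the adjugate of an $n\times n$ matrix, bounds on ranks, and greatest common divisors of the zero divisors of its entries. For $n=2$ his determinant formula amounts to \eqref{norm}, and Lemma \ref{chord} takes the place of the rest.
\item[(iii)]
For $b=0$, Ohashi \cite[Lemma 2.2]{Ohashi} derives \eqref{norm} by the same separation of odd and even powers, and then doubles the resulting point by Cantor's algorithm. That lemma does not cover $b\ne0$ or assertions (ii) and (iii) of Theorem \ref{main}.
\end{itemize}
\end{rem}

\section{Changing the signs of square roots}
\label{signs}

The points $\W_l=(\alpha_l,0)$ have order $2$, so adding one of them permutes $M_P$. A second use of Lemma \ref{chord} identifies the corresponding permutation of $\RR_P$.

\begin{thm}[{Zarhin \cite[Th. 1.1]{Z20}}]
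\label{sign}
Let $\rr\in\RR_P$ and $1\le l\le 2g+1$. Let $\rr^{[l]}\in\RR_P$ be obtained from $\rr$ by changing the sign of every coordinate except the $l$th. Then
$$\a_{\rr^{[l]}}=\a_{\rr}+\W_l.$$
\end{thm}

\begin{proof}
Put $\rr'=-\rr^{[l]}\in\RR_{-P}$; this is $\rr$ with $r_l$ replaced by $-r_l$. Negating a tuple preserves $U$ and negates $V$, so $\a_{\rr^{[l]}}=-\a_{\rr'}$.

With $x=a-t^2$, write $\prod_{i\ne l}(t-r_i)=p(x)-t\,q(x)$, where $p,q\in K[x]$. Multiplying by $t-r_l$ and comparing with \eqref{split}, we find
$$u=p+r_lq,\qquad v=r_lp+(a-x)q=r_lu+w,\qquad\text{where } w=(\alpha_l-x)q.$$
In the same way, the polynomials attached to $\rr'$ are $u'=p-r_lq$ and $v'=-r_lu'+w$. Hence $w\equiv V_{\rr}\pmod{U_{\rr}}$ and $w\equiv V_{\rr'}\pmod{U_{\rr'}}$, while $w(\alpha_l)=0$.

The computation that gave \eqref{norm} also gives $\prod_{i\ne l}(x-\alpha_i)=p^2-(a-x)q^2$. Therefore
$$f-w^2=(x-\alpha_l)\big(p^2-(a-\alpha_l)q^2\big)=(x-\alpha_l)\,uu'=(x-\alpha_l)\,U_{\rr}U_{\rr'}.$$
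Lemma \ref{chord}, applied to $w$, yields $\W_l+\a_{\rr}+\a_{\rr'}=0$, as required.
\end{proof}

\begin{rem}
In \cite{Z20}, Theorem \ref{sign} is reduced to the case $P=\W_l$ by letting $P$ vary and proving that the curve formed by all the tuples $\rr$ is irreducible. The proof above extends to all $g$ the argument with three collinear points used for $g=1$ in \cite[Th. 2.3]{BZ}.
\end{rem}

\end{document}
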